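\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{\llbracket #1\rrbracket}
\allowdisplaybreaks

\begin{document}

\title[Optimal rates in the averaging principle]{Optimal strong and weak rates in the averaging principle for SDEs with H\"older coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

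\begin{abstract}
We determine the rates of convergence in the averaging principle for non-degenerate slow-fast SDEs whose coefficients are $\alpha$-H\"older in the slow variable. The strong order is $\alpha\wedge\frac12$ and the weak order is $\alpha\wedge1$, in place of the known orders $(\alpha\wedge1)/2$ and $(\alpha/2)\wedge1$. In particular, Lipschitz coefficients give weak order one. More generally, if $\alpha\le1$ and the slow drift is only $\beta$-H\"older with $0\le\beta\le\alpha$, the orders are $((\alpha+\beta)\wedge1)/2$ and $(\alpha+\beta)/2$. There is no logarithmic loss, and examples show that all these orders are optimal. No regularity in time is assumed, and only the fast diffusion matrix has to be continuous in the fast variable.
\end{abstract}

\maketitle

\section{Introduction}

We study the slow-fast system in $\mR^{d_1}\times\mR^{d_2}$
\begin{equation}\label{sde}
\left\{\begin{aligned}
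\dif X^\eps_t&=\eps^{-1}b(X^\eps_t,Y^\eps_t)\dif t+\eps^{-1/2}\sigma(X^\eps_t,Y^\eps_t)\dif W^1_t,&X^\eps_0&=x_0,\\
\dif Y^\eps_t&=F(t,X^\eps_t,Y^\eps_t)\dif t+G(t,X^\eps_t,Y^\eps_t)\dif W^2_t,&Y^\eps_0&=y_0,
\end{aligned}\right.
\end{equation}
where $W^1,W^2$ are independent Brownian motions of dimensions $d_1,d_2$, the coefficients are Borel, and $\eps\in(0,1)$. With $a=\sigma\sigma^*/2$ and $H=GG^*/2$, its generator is $\sL^\eps=\eps^{-1}\sL_0+\sL_1$, where
\[
\sL_0=\sL_0(y)=a(x,y):\nabla_x^2+b(x,y)\cdot\nabla_x,\qquad \sL_1=H:\nabla_y^2+F\cdot\nabla_y .
\]
For fixed $y$, let $X^y$ be the frozen diffusion generated by $\sL_0(y)$, let $P^y_t$ be its semigroup, and let $\mu^y$ be its invariant law. For a function $g(t,x,y)$ put $\bar g(t,y)=\mu^y(g(t,\cdot,y))$. The averaging principle, due to Khasminskii \cite{Kh}, says that $Y^\eps$ converges as $\eps\to0$ to the solution of
\begin{equation}\label{ave}
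\dif\bar Y_t=\bar F(t,\bar Y_t)\dif t+\bar G(t,\bar Y_t)\dif W^2_t,\qquad\bar Y_0=y_0 .
\end{equation}
Here, as an exception to the bar notation, $\bar G=(2\bar H)^{1/2}$, and we take $\bar G=G$ when $G$ does not depend on $x$. The generator of \eqref{ave} is $\bar\sL=\bar H:\nabla_y^2+\bar F\cdot\nabla_y$.

For smooth coefficients the strong order is $1/2$ and the weak order is $1$, see e.g.\ \cite{KY,Liu}. Veretennikov \cite{V91} proved weak convergence, without a rate, when $F$ is only measurable in $y$ and the other coefficients are Lipschitz. R\"ockner, Sun and Xie \cite{RSX} treated coefficients that are $\alpha$-H\"older in $y$, $\alpha/2$-H\"older in $t$ and H\"older in $x$. They obtained the strong order $(\alpha\wedge1)/2$ and the weak order $(\alpha/2)\wedge1$. These estimates were extended to systems with further time scales by R\"ockner and Xie \cite{RX1,RX2}. Xie and Zhang \cite{XZ} recently gave weak estimates for unbounded coefficients which are uniform in time. For \eqref{sde} the exponent in all these works is still $\alpha/2$, and we know of no better one. For singular drifts with a deterministic fast time oscillation, see \cite{CHR}.

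We show that the true exponent is $\alpha$. The strong and weak upper bounds are {\bf Theorem \ref{strong}} and {\bf Theorem \ref{weak}}. The matching lower bounds are {\bf Theorem \ref{sharp}}. Thus the orders of \cite{RSX} are optimal only where they reach the classical values $1/2$ and $1$.

As in \cite{RSX}, we use the Poisson equation of Pardoux and Veretennikov \cite{PV1,PV2}, a mollification in $y$ at scale $\sqrt\eps$, and Zvonkin's transform \cite{Zv}. The mollification leaves errors of size $\eps^{\alpha/2}$, which \cite{RSX} bounds in absolute value. These errors, however, oscillate in $y$ at frequencies $\lambda\gtrsim\eps^{-1/2}$. Our main estimate, Proposition \ref{key}, shows that integrating such an oscillation along the coupled process gains a further factor, which is $\eps^{\alpha/2}$ at the critical frequency. Gains of this kind are familiar from regularization by noise \cite{CG} and from the analysis of Euler schemes \cite{BDG}. Obtaining them by freezing coefficients is in the spirit of Levi's parametrix and of \cite{FP}. The difficulty here is that the generator contains the large term $\eps^{-1}\sL_0(y)$, which is itself rough in $y$. We also use a time-dependent Poisson equation (compare \cite{SWX}), which removes the need for regularity in time.

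Section 2 contains the statements and Section 3 treats the Poisson equation. The strong and weak estimates are proved in Sections 4 and 5, and the lower bounds in Section 6.

We close with some notation. Fix $T>0$ and put $\br x=(1+|x|^2)^{1/2}$. For $m\ge0$ and $\gamma\in[0,1]$, let
\[
\|g\|_m=\sup_{t,x,y}\frac{|g(t,x,y)|}{\br x^{m}},\qquad
\|g\|_{\gamma,m}=\|g\|_m+\sup_{t,x,\,y\ne y'}\frac{|g(t,x,y)-g(t,x,y')|}{\br x^m|y-y'|^\gamma}.
\]
So $\|g\|_{0,0}<\infty$ just means that $g$ is bounded. For $k$ on $[0,T]\times\mR^d$, let $\|k\|_{\tilde L^r}=\sup_z\|k\|_{L^r([0,T]\times B_1(z))}$. We call $f$ \emph{centered} if $\bar f=0$. The constants $C,c>0$ and the weight exponent $m'\ge m$ may change from line to line. They never depend on $\eps$, and they remain valid when $T$ is decreased in the upper bounds.

\section{Assumptions and main results}

The following conditions are in force throughout, for some $\Lambda>1$.

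\smallskip
\noindent{\bf (H$\sigma$):} $\Lambda^{-1}I\le a\le\Lambda I$, and $a$ is uniformly continuous in $x$, uniformly in $y$.

\smallskip
\noindent{\bf (H$_G$):} $\Lambda^{-1}I\le H\le\Lambda I$.

\smallskip
\noindent{\bf (H$b$):} $\lim_{|x|\to\infty}\sup_y\,x\cdot b(x,y)=-\infty$.

\smallskip
\noindent{\bf (H$_{\alpha,\beta}$):} $0<\alpha\le1$, $0\le\beta\le\alpha$, and
$\|a\|_{\alpha,0}+\|b\|_{\alpha,0}+\|H\|_{\alpha,0}+\|F\|_{\beta,0}<\infty$.

\smallskip
System \eqref{sde} has a weak solution by \cite[Section 2.6]{Kr}, and our results hold for every weak solution. Theorem \ref{poisson} below shows that $\bar H$ is H\"older in $y$, so \eqref{ave} is weakly well posed. The constants in the upper bounds depend on the coefficients only through the bounds and moduli in the hypotheses.

\subsection{Strong convergence}

\begin{theorem}\label{strong}
Assume in addition that $G=G(t,y)$ is Lipschitz in $y$, uniformly in $t$. Let $\bar Y$ be the strong solution of \eqref{ave} driven by the same $W^2$. Then for every $p\ge1$,
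\[
\Big(\mE\sup_{t\le T}|Y^\eps_t-\bar Y_t|^p\Big)^{1/p}\le C\,\eps^{((\alpha+\beta)\wedge1)/2}.
\]
\end{theorem}

The strong solution of \eqref{ave} exists and is unique by \cite{V81} or \cite[Theorem 1.1]{XXZZ}. If $G$ depends on $x$, strong convergence can fail \cite{Liu}.

\begin{remark}
{\bf (1) [Order].} The hypotheses of \cite[Theorem 2.1]{RSX} imply ours with $\beta=\alpha$. The bound $\sup_t\mE|Y^\eps_t-\bar Y_t|^2\le C\eps^{\alpha}$ proved there becomes $\mE\sup_t|Y^\eps_t-\bar Y_t|^2\le C\eps^{(2\alpha)\wedge1}$. The classical order $1/2$ is reached at $\alpha=1/2$.

\noindent{\bf (2) [Measurable drift].} If $a$ and $b$ are Lipschitz in $y$, the order is $1/2$ for every bounded Borel $F$.

\noindent{\bf (3) [Other variables].} The drifts $b$ and $F$ need only be measurable in $(t,x)$.
\end{remark}

\subsection{Weak convergence}
Now $G$ may depend on $x$.

\begin{theorem}\label{weak}
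For every $m\ge0$ and every Borel function $g$,
\begin{equation}\label{wk}
\sup_{t\le T}\Big|\mE\int_0^tg(s,X^\eps_s,Y^\eps_s)\dif s-\mE\int_0^t\bar g(s,\bar Y_s)\dif s\Big|\le C\|g\|_{\beta,m}\,\eps^{(\alpha+\beta)/2}.
\end{equation}
In particular, if $\varphi\in C^2(\mR^{d_2})$ and $\|\nabla\varphi\|_{\beta,0}+\|\nabla^2\varphi\|_{\beta,0}<\infty$, then
\[
\sup_{t\le T}\big|\mE\varphi(Y^\eps_t)-\mE\varphi(\bar Y_t)\big|\le C\,\eps^{(\alpha+\beta)/2}.
\]
\end{theorem}

\begin{remark}
{\bf (1) [Order].} Under the hypotheses of \cite[Theorem 2.5]{RSX}, the order $(\alpha/2)\wedge1$ improves to $\alpha\wedge1$. Order one thus needs Lipschitz continuity in $y$ rather than two derivatives.

\noindent{\bf (2) [Endpoint].} The case $\alpha=\beta=1$ needs a separate argument. If the Lipschitz class is replaced by the Zygmund class, the error can be as large as $\eps\log(1/\eps)$, see Remark \ref{zyg}.

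\noindent{\bf (3) [Scope].} Unlike \cite{XZ}, we treat only bounded coefficients and finite time intervals.
\end{remark}

\subsection{Optimality}

\begin{theorem}\label{sharp}
Let $d_1=1$, $d_2=2$, $\sigma=\sqrt2$, $G=\sqrt2I$ and $(x_0,y_0)=0$. In each case below there are time-independent $b,F$, smooth in $x$ and satisfying {\bf (H$b$)} and {\bf (H$_{\alpha,\beta}$)}, such that the assertion holds for all small $\eps$.
\begin{enumerate}
\item[(i)] If $0<\beta\le\alpha<1$, then for $\varphi(y)=y_2$ and for $\varphi(y)=\sin y_2$,
\begin{equation}\label{low}
\mE\varphi(Y^\eps_T)-\mE\varphi(\bar Y_T)\ge c\,\eps^{(\alpha+\beta)/2}.
\end{equation}
\item[(ii)] If $\alpha=1$ or $\beta=0$, the same is true with coefficients that depend on $\eps$ but satisfy the hypotheses uniformly in $\eps$.
\item[(iii)] If $\beta=\alpha<1$, then \eqref{low} holds for $\varphi(y)=y_2$ with a smooth $F$ that does not depend on $y$.
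\item[(iv)] $\mE|Y^\eps_T-\bar Y_T|\ge c\,\eps^{1/2}$ with smooth $b$ and $F$.
\end{enumerate}
\end{theorem}

The left side of \eqref{low} is at most $\mE|Y^\eps_T-\bar Y_T|$. Hence both Theorem \ref{strong} and Theorem \ref{weak} are optimal for every $(\alpha,\beta)$; on the boundary of the range this is meant in the worst-case sense of (ii). By (iii), nothing is gained by allowing $\beta>\alpha$. Part (iv) is classical. The examples in (i) with $\beta=\alpha$ satisfy all the hypotheses of \cite{RSX}.

\section{Poisson equation in $\mR^{d_1}$ with a parameter}

Fix $\theta=\alpha/8$ and $q>(d_1+d_2+2)/\theta$. Functions of time are extended by zero outside $[0,T]$. For functions of $(t,x)$ define
\begin{align*}
[g]_m&=\sup_{t,x}\br x^{-m}\Big(\frac1\eps\int_t^{t+\eps}\!\!\int_{B_1(x)}|g|^q\Big)^{1/q},\\
\nn v_m&=\sup_{t,x}\br x^{-m}\|v(t,\cdot)\|_{C^{2-\theta}(B_1(x))}+[\nabla_x^2v]_m .
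\end{align*}
For functions of $(t,x,y)$ we also take the supremum over $y$. Note that $[g]_m\le C\|g\|_m$. Put
\[
\cR^yg(t,x)=\frac1\eps\int_t^T\big(P^y_{(s-t)/\eps}g(s,\cdot)(x)-\mu^y(g(s,\cdot))\big)\dif s .
\]
The \emph{corrector} of a centered function $f$ is $\Psi(\cdot,\cdot,y)=\cR^y[f(\cdot,\cdot,y)]$.

\begin{theorem}\label{poisson}
The following hold uniformly in $y,y'$.
\begin{enumerate}
\item[(i)] If $[g]_m<\infty$, then $v=\cR^yg$ belongs to $W^{1,2}_{q,loc}$, and
\[
(\eps\p_t+\sL_0(y))v=-g+\mu^y(g(t,\cdot)),\qquad v(T)=0,\qquad\nn v_{m'}\le C[g]_m .
\]
\item[(ii)] For $g=g(x)$, we have $|\mu^y(g)-\mu^{y'}(g)|\le C|y-y'|^\alpha\|g\|_m$. Hence $\|\bar g\|_{\gamma,0}\le C\|g\|_{\gamma,m}$ for $g=g(t,x,y)$ and $\gamma\le\alpha$.
\item[(iii)] If $f$ is centered, $0\le\gamma\le\alpha$ and $\|f\|_{\gamma,m}\le1$, then its corrector satisfies $\nn\Psi_{m'}\le C$ and
$\nn{\Psi(\cdot,\cdot,y)-\Psi(\cdot,\cdot,y')}_{m'}\le C|y-y'|^\gamma$.
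\end{enumerate}
\end{theorem}

\subsection{Moments, occupation times and ergodicity}
Let $Z$ be an It\^o process in $\mR^d$ with bounded drift and with a bounded, uniformly non-degenerate diffusion matrix, and let $r>d+1$. Krylov's estimate \cite[Chapter 2]{Kr}, applied between successive exits from unit balls, and Khasminskii's lemma give
\begin{equation}\label{kry}
\mE\exp\Big(M\int_0^T|k(t,Z_t)|\dif t\Big)\le C_M\qquad\text{if }\|k\|_{\tilde L^r}\le1,\ M>0 .
\end{equation}
The constant does not depend on the law of $Z_0$. It\^o's formula holds along $Z$ for functions in $W^{1,2}_{r,loc}$ \cite[Section 2.10]{Kr}. These facts apply uniformly in $\eps$ to $Y^\eps$, to $\bar Y$, to $X^y$, and to the rescaled pair $(X^\eps_{\eps t},\eps^{-1/2}Y^\eps_{\eps t})$ on unit time intervals.

\begin{lemma}\label{mom}
For $m\ge0$, $p\ge1$, $t\ge0$ and $1\le k\le1/\theta$, with $C$ independent of $x_0$ and $t$,
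\begin{gather}
\Big\|\sup_{t\le s\le t+\eps}\br{X^\eps_s}^m\Big\|_{L^p}\le C\br{x_0}^m,\label{m1}\\
\Big\|\frac1\eps\int_t^{t+\eps}|g(s,X^\eps_s,Y^\eps_s)|^k\dif s\Big\|_{L^p}\le C\br{x_0}^{km}[g]_m^k .\label{m2}
\end{gather}
The same bounds hold for the frozen process $X^y_{s/\eps}$ and functions $g(s,x)$, uniformly in $y$.
\end{lemma}

\begin{proof}
We use the fast time scale. For $m>0$ and $s\le t$, let $\rho=\br x^2$ and $U(s,x)=\rho^{m/2+2}(\rho+t-s)^{-2}$. Then $\rho\,\p_\rho U\ge mU/2$ and $\rho|\p_\rho U|+\rho^2|\p_\rho^2U|+\rho|\p_sU|\le CU$. By {\bf (H$b$)}, $(\p_s+\sL_0(y))U\le0$ outside a fixed ball. Inside the ball it is at most $C(1+t-s)^{-2}$. It\^o's formula gives $\mE\br{X^\eps_{\eps t}}^m\le\br{x_0}^m+C$. The increments over a unit of fast time have bounded moments, so \eqref{m1} follows. For \eqref{m2}, apply \eqref{kry} with $r=q/k$ to the rescaled process and the rescaled function $(\br x^{-m}|g|)^k$. Then use \eqref{m1} and the Cauchy--Schwarz inequality.
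\end{proof}

By \cite{V97} and \cite[Proposition 1]{PV1}, for each $k$ there is $m_k$ such that
$\|P^y_t(x,\cdot)-\mu^y\|_{TV}\le C\br x^{m_k}(1+t)^{-k}$.
This is uniform in $y$, since it rests only on the recurrence condition and on the local Doeblin condition given by the Krylov--Safonov Harnack inequality. By \eqref{m1}, all moments of $\mu^y$ are bounded uniformly in $y$. The Cauchy--Schwarz inequality therefore yields
\begin{equation}\label{erg}
\|P^y_tg-\mu^y(g)\|_{m'}\le C(1+t)^{-2}\|g\|_m .
\end{equation}
Writing $\mu^y(|g|)=\mE\int_0^1|g(X^y_s)|\dif s$ for the stationary process and arguing as for \eqref{m2}, we also get, for every $N\ge0$,
\begin{equation}\label{mu}
\mu^y(|g|)\le C_N\big\|\br\cdot^{-N}g\big\|_{L^q(\mR^{d_1})} .
\end{equation}

\subsection{Proof of Theorem \ref{poisson}}
(i) Fix $t$ and set $g_k=\int_0^1P^y_rg(t+\eps(k+r),\cdot)\dif r$. By \eqref{m2}, $\|g_k\|_m\le C[g]_m$. Since $v(t)=\sum_{k\ge0}(P^y_kg_k-\mu^y(g_k))$, estimate \eqref{erg} gives $\|v\|_{m'}\le C[g]_m$. By \eqref{mu}, the function $t\mapsto\mu^y(g(t,\cdot))$ has $[\,\cdot\,]_0$-norm at most $C[g]_m$.

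For compactly supported $g$, the equation follows from $W^{1,2}_q$-solvability \cite{Kr2} and It\^o's formula. In the time variable $t/\eps$ it does not contain $\eps$. The interior estimate \cite{Kr2} on cylinders of sizes $1$ and $2$ reads
\[
\|v\|_{W^{1,2}_q(Q_1)}\le C\big(\|g-\mu^y(g)\|_{L^q(Q_2)}+\|v\|_{L^q(Q_2)}\big).
\]
The parabolic Sobolev embedding and $q>(d_1+2)/\theta$ now give the bound on $\nn v_{m'}$. The general case follows by truncating $g$.

(ii) Let $u=\int_0^\infty(P^{y'}_rg-\mu^{y'}(g))\dif r$, so that $\sL_0(y')u=\mu^{y'}(g)-g$. By \eqref{erg} and the interior elliptic estimate, $\|u\|_{W^{2,q}(B_1(x))}\le C\br x^{m'}\|g\|_m$. Since $\mu^y(\sL_0(y)u)=0$,
\[
\mu^y(g)-\mu^{y'}(g)=\mu^y\big((\sL_0(y)-\sL_0(y'))u\big).
\]
Now apply \eqref{mu}.

(iii) The first bound is (i), so we may assume $|y-y'|\le1$. Write $\Psi^y=\Psi(\cdot,\cdot,y)$ and $v=\Psi^y-\Psi^{y'}$. Then $(\eps\p_t+\sL_0(y))v=-g$ and $v(T)=0$, where
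\[
g=f(\cdot,\cdot,y)-f(\cdot,\cdot,y')+(\sL_0(y)-\sL_0(y'))\Psi^{y'},\qquad[g]_{m'}\le C|y-y'|^\gamma .
\]
It\^o's formula gives $v(t)=\cR^yg(t)+\mu^y(v(t))$. Since $\mu^y(\Psi^y(t))=0$ for all $y$, the last term equals $(\mu^{y'}-\mu^y)(\Psi^{y'}(t))$. We conclude by (i) and (ii). \qed

\section{Strong convergence with order $((\alpha+\beta)\wedge1)/2$}

\subsection{Fluctuation estimates}
In this subsection $G$ may depend on $x$, and only the boundedness of $F$ is used. Fix $p\ge2$ and define
\[
\cI(g)=\mE\int_0^Tg(t,X^\eps_t,Y^\eps_t)\dif t,\qquad
\cS(g)=\Big\|\sup_{t\le T}\Big|\int_0^tg(s,X^\eps_s,Y^\eps_s)\dif s\Big|\,\Big\|_{L^p}.
\]
By \eqref{m2}, $|\cI(g)|\le\cS(g)\le C[g]_m$. If $w\in W^{1,2}_{q,loc}$ and $w$ and its gradient grow polynomially in $x$, then
\begin{equation}\label{ito}
\begin{aligned}
|\cI((\p_t+\sL^\eps)w)|&\le C\|w\|_m,\\
\cS((\p_t+\sL^\eps)w)&\le C\big(\|w\|_m+\|\nabla_yw\|_m+\eps^{-1/2}\|\nabla_xw\|_m\big).
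\end{aligned}
\end{equation}
This follows from It\^o's formula and the Burkholder--Davis--Gundy inequality. For the boundary term in the second line we use $|w|\le\|w\|_m+\br x^{m+1}\|\nabla_xw\|_m$ and $\|\sup_{t\le T}\br{X^\eps_t}^{m+1}\|_{L^p}\le C\eps^{-1/p}$, which is a consequence of \eqref{m1}.

All convolutions below are in $y$. For a Schwartz function $K$ let $K_\lambda=\lambda^{d_2}K(\lambda\,\cdot)$. Minkowski's inequality gives the commutator bound
\begin{equation}\label{com}
\big[\zeta\,(K_\lambda*g)-K_\lambda*(\zeta g)\big]_m\le C\lambda^{-\alpha}\|\zeta\|_{\alpha,0}[g]_m .
\end{equation}
We call $K$ \emph{admissible} if it is real and $\hat K\in C_c^\infty(\mR^{d_2}\setminus\{0\})$.

\begin{proposition}\label{key}
Let $K$ be admissible and $\lambda\ge1$. Then
\[
\cS\big(\zeta\,(K_\lambda*g)\big)\le C\lambda^{-\alpha}(1+\eps\lambda^2)^{\alpha/4}\|\zeta\|_{\alpha,0}[g]_m .
\]
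\end{proposition}

\begin{proof}
By \eqref{com} we may take $\zeta=1$ and $[g]_m\le1$. Put $N=1+\eps\lambda^2$ and $\kappa(y)=\lambda^{d_2}(1+\lambda|y|)^{-d_2-2}$. We construct an approximate solution of $(\p_t+\sL^\eps)w=-K_\lambda*g$.

\smallskip
\noindent{\bf Step 1} (The frozen problem). Fix $z\in\mR^{d_2}$. Given $(t,x)$, let $\xi_s=X^z_{(s-t)/\eps}$ start from $x$, and let $\Sigma_{r,s}=2\int_r^sH(\tau,\xi_\tau,z)\dif\tau$. Let $\Gamma_\Sigma$ be the centered Gaussian density with covariance $\Sigma$. Define
\[
w^z(t,x,y)=\mE\int_t^Tg(s,\xi_s,z)\,(K_\lambda*\Gamma_{\Sigma_{t,s}})(y-z)\dif s .
\]
After rescaling by $\lambda$, the Fourier transform of the kernel is $\hat K(\eta)e^{-\lambda^2\eta\cdot\Sigma_{t,s}\eta/2}$. It is supported in a fixed annulus, and by {\bf (H$_G$)} each of its derivatives is $O(e^{-c\lambda^2(s-t)})$. Hence
\[
|\nabla^k(K_\lambda*\Gamma_{\Sigma_{t,s}})|\le C_k\lambda^ke^{-c\lambda^2(s-t)}\kappa .
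\]
Summing \eqref{m2} over intervals of length $\eps$, we get
\[
\mE\int_t^T|g(s,\xi_s,z)|^{1/\theta}e^{-c\lambda^2(s-t)}\dif s\le C(\eps+\lambda^{-2})\br x^{m/\theta}=C\lambda^{-2}N\br x^{m/\theta}.
\]
H\"older's inequality then gives, for every $k\ge0$,
\begin{equation}\label{wy}
|\nabla_y^kw^z(t,x,y)|\le C_k\lambda^{k-2}N^\theta\kappa(y-z)\br x^m .
\end{equation}

\noindent{\bf Step 2} (Derivatives in $x$). Let
\[
h^z(t,x,y)=g(t,x,z)K_\lambda(y-z)+H(t,x,z):\nabla_y^2w^z(t,x,y).
\]
By \eqref{wy}, $[h^z(\cdot,\cdot,y)]_m\le CN^\theta\kappa(y-z)$. Insert the identity
\[
K_\lambda*\Gamma_{\Sigma_{t,s}}=K_\lambda+\int_t^sH(r,\xi_r,z):\nabla^2(K_\lambda*\Gamma_{\Sigma_{r,s}})\dif r
\]
into the definition of $w^z$ and use the Markov property at time $r$. This gives, for each $y$,
\[
w^z(t)=\int_t^TP^z_{(r-t)/\eps}h^z(r)\dif r=\eps\,\cR^zh^z(t)+\int_t^T\mu^z(h^z(r))\dif r .
\]
The last term does not depend on $x$. Theorem \ref{poisson}(i) therefore shows that $(\p_t+\eps^{-1}\sL_0(z))w^z=-h^z$, and that the $x$-derivatives of $w^z$ are controlled by
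\begin{equation}\label{wx}
\nn{\eps\,\cR^z[h^z(\cdot,\cdot,y)]}_{m'}\le C\eps N^\theta\kappa(y-z).
\end{equation}
The same argument applied to $\nabla_yw^z$ bounds the mixed derivatives.

\smallskip
\noindent{\bf Step 3} (Superposition). The function $w=\int w^z\dif z$ lies in $W^{1,2}_{q,loc}$ and satisfies $(\p_t+\sL^\eps)w=-K_\lambda*g+R$, where
\[
R=F\cdot\nabla_yw+\int\Big(\eps^{-1}\big(\sL_0(y)-\sL_0(z)\big)w^z+\big(H(t,x,y)-H(t,x,z)\big):\nabla_y^2w^z\Big)\dif z .
\]
Since $\int|y|^\alpha\kappa(y)\dif y\le C\lambda^{-\alpha}$, estimates \eqref{wy} and \eqref{wx} give $[R]_{m'}\le C\lambda^{-\alpha}N^\theta$. They also give $\|w\|_m+\|\nabla_yw\|_m\le C\lambda^{-1}N^\theta$.

If $\eps\lambda^2\le1$, then $\|\nabla_xw\|_{m'}\le C\eps\le C\eps^{1/2}\lambda^{-1}$. If $\eps\lambda^2>1$, we interpolate between \eqref{wy} and the $C^{2-\theta}$-bound in \eqref{wx} on balls of radius $\ell=(\eps\lambda^2)^{-1/2}$:
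\[
\|\nabla_xw\|_{m'}\le CN^\theta\big(\ell^{-1}\lambda^{-2}+\ell^{1-\theta}\eps\big)\le C\eps^{1/2}\lambda^{-1}N^{2\theta}.
\]
By \eqref{ito}, $\cS(K_\lambda*g)\le C(\lambda^{-\alpha}+\lambda^{-1})N^{2\theta}$. As $\alpha\le1$ and $2\theta=\alpha/4$, this is the claim.
\end{proof}

Let $\chi$ be a smooth even function, equal to $1$ on $B_1$ and to $0$ outside $B_2$. Let $S_j$ be the Fourier multiplier $\chi(2^{-j}\cdot)$ in $y$, and put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$. There is an admissible $K$ with $\Delta_jg=K_{2^j}*\Delta_jg$ for all $j\ge1$. From now on $J$ is the integer with
\[
1\le\eps4^J<4 .
\]
If $\gamma\ge0$ and $[g]_m+\sup_j2^{j\gamma}[\Delta_jg]_m\le1$, then Proposition \ref{key} gives
\begin{equation}\label{high}
\cS\big(\zeta\,(1-S_J)g\big)\le C\|\zeta\|_{\alpha,0}\sum_{j>J}2^{-j(\alpha+\gamma)}2^{(j-J)\alpha/2}\le C\|\zeta\|_{\alpha,0}\,\eps^{(\alpha+\gamma)/2}.
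\end{equation}
The summation is justified by Fatou's lemma. Indeed, $S_ng\to g$ in $L^q_{loc}$, so by Krylov's estimate the integrals along $(X^\eps,Y^\eps)$ converge in probability, uniformly in time.

\begin{lemma}\label{dec}
Let $f$ be centered with corrector $\Psi$, and let $0\le\gamma\le\alpha$. Suppose that
\begin{equation}\label{bes}
[f]_m+\nn\Psi_m+\sup_{j\ge0}2^{j\gamma}\big([\Delta_jf]_m+\nn{\Delta_j\Psi}_m\big)\le C .
\end{equation}
Then
\[
f=-\eps(\p_t+\sL^\eps)S_J\Psi+\eps\sL_1S_J\Psi+\mathcal E,\qquad\cS(\mathcal E)\le C\eps^{(\alpha+\gamma)/2}.
\]
\end{lemma}

\begin{proof}
Since $\eps\p_tS_J\Psi=-S_J(f+\sL_0\Psi)$, the identity holds with
\[
\mathcal E=(1-S_J)(f+\sL_0\Psi)-a:(1-S_J)\nabla_x^2\Psi-b\cdot(1-S_J)\nabla_x\Psi .
\]
By \eqref{com} and \eqref{bes}, $[\Delta_j(\sL_0\Psi)]_m\le C2^{-j\gamma}$. So \eqref{high} applies to each of the three terms.
\end{proof}

\begin{proposition}\label{fluc}
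Let $f$ be centered, $0\le\gamma\le\alpha$ and $\gamma<1$. Then
\[
|\cI(f)|\le C\|f\|_{\gamma,m}\,\eps^{(\alpha+\gamma)/2},\qquad\cS(f)\le C\|f\|_{\gamma,m}\,\eps^{((\alpha+\gamma)\wedge1)/2}.
\]
\end{proposition}

\begin{proof}
Let $\|f\|_{\gamma,m}=1$. For $j\ge1$ the kernel of $\Delta_j$ has mean zero. Hence Theorem \ref{poisson}(iii) gives \eqref{bes} with the weight $m'$, and Lemma \ref{dec} applies. We also get
\[
\|S_J\Psi\|_{m'}+\|\nabla_xS_J\Psi\|_{m'}\le C,\qquad\|\nabla_yS_J\Psi\|_{m'}\le C2^{J(1-\gamma)} .
\]
By \eqref{ito}, the term $\eps(\p_t+\sL^\eps)S_J\Psi$ contributes $O(\eps)$ to $\cI(f)$ and $O(\eps^{1/2})$ to $\cS(f)$. Next, $\cS(\eps F\cdot\nabla_yS_J\Psi)\le C\eps^{(1+\gamma)/2}$. Finally, for $j\ge1$ we have $\nabla_y^2\Delta_j\Psi=4^j(\nabla^2K)_{2^j}*\Delta_j\Psi$, and the entries of $\nabla^2K$ are admissible. Proposition \ref{key} and $\alpha+\gamma<2$ give
\[
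\cS(\eps H:\nabla_y^2S_J\Psi)\le C\eps\sum_{j=0}^J2^{j(2-\alpha-\gamma)}\le C\eps^{(\alpha+\gamma)/2}.\qedhere
\]
\end{proof}

\subsection{Zvonkin transform}
By Theorem \ref{poisson}(ii), $\|\bar H\|_{\alpha,0}+\|\bar F\|_{\beta,0}\le C$. For $\varrho\ge0$ consider
\begin{equation}\label{pde}
(\p_t+\bar\sL-\varrho)u=-k,\qquad u(T)=0 .
\end{equation}
We use two known estimates. Neither requires continuity in time.

First, let $r>d_2+2$ and $0<\gamma<1-(d_2+2)/r$. By \cite[Theorem 3.1]{XXZZ} and Sobolev embedding, for $k\in\tilde L^r$ there is a unique solution, and
\begin{equation}\label{lp}
\|\nabla^2u\|_{\tilde L^r}+\sup_t\|u(t)\|_{C_b^{1+\gamma}}\le C\|k\|_{\tilde L^r}.
\end{equation}
Here $C$ depends on $\bar F$ only through $\|\bar F\|_\infty$. Moreover, $\|\nabla u\|_\infty\le o(1)\|k\|_{\tilde L^r}$ as $\varrho\to\infty$.

Second, if $\gamma\in(0,1)$ and $\|\bar H\|_{\gamma,0}+\|\bar F\|_{\gamma,0}\le C$, then the Schauder estimate \cite{KP} gives
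\begin{equation}\label{sch}
\sup_t\|u(t)\|_{C_b^{2+\gamma}}\le C\|k\|_{\gamma,0}.
\end{equation}

Now assume the hypotheses of Theorem \ref{strong}, so that $H=\bar H$. If $\beta=1$, replacing $\beta$ by $0$ does not change the assertion. We may thus assume $\beta<1$. Let $v$ solve \eqref{pde} with $k=\bar F$, and take $\varrho$ so large that $\|\nabla v\|_\infty\le1/2$. Put
\[
\Phi(t,y)=y+v(t,y),\qquad\Theta=\nabla\Phi\,G,\qquad f=\nabla\Phi\,(F-\bar F).
\]
The function $f$ is centered, and $\|f\|_{\beta,0}\le C$ by \eqref{lp} with $r$ large. It\^o's formula gives
\begin{equation}\label{zv}
\begin{aligned}
\dif\Phi(t,Y^\eps_t)&=\varrho v(t,Y^\eps_t)\dif t+\Theta(t,Y^\eps_t)\dif W^2_t+f(t,X^\eps_t,Y^\eps_t)\dif t,\\
\dif\Phi(t,\bar Y_t)&=\varrho v(t,\bar Y_t)\dif t+\Theta(t,\bar Y_t)\dif W^2_t .
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{strong}}
Let
\[
A_t=\int_0^tf(s,X^\eps_s,Y^\eps_s)\dif s,\qquad Z_t=\Phi(t,Y^\eps_t)-\Phi(t,\bar Y_t)-A_t .
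\]
Then $|Y^\eps_t-\bar Y_t|\le2(|Z_t|+|A_t|)$. The function $\Theta$ is bounded and $\nabla\Theta\in\tilde L^q$. The maximal function inequality \cite[Lemma 2.1]{XXZZ} therefore provides $k\ge0$ with $\|k\|_{\tilde L^q}\le C$ such that, outside a Lebesgue null set,
\[
|\Theta(t,y)-\Theta(t,y')|\le|y-y'|\big(k(t,y)+k(t,y')\big).
\]
By \eqref{kry}, the process $V_t=\int_0^t(1+k^2(s,Y^\eps_s)+k^2(s,\bar Y_s))\dif s$ has exponential moments of all orders, uniformly in $\eps$. From \eqref{zv}, It\^o's formula and Young's inequality,
\[
\dif|Z_t|^{4p}\le C_0\big(|Z_t|^{4p}+|A_t|^{4p}\big)\dif V_t+\dif M_t
\]
with a continuous local martingale $M$. Hence $e^{-C_0V_t}|Z_t|^{4p}$ is at most a local martingale starting from $0$ plus
\[
C_0\int_0^te^{-C_0V_s}|A_s|^{4p}\dif V_s\le\sup_{s\le t}|A_s|^{4p}.
\]
Lenglart's inequality gives $\mE\sup_te^{-C_0V_t/2}|Z_t|^{2p}\le3\,\mE\sup_t|A_t|^{2p}$. By the Cauchy--Schwarz inequality,
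\[
\big\|\sup_t|Z_t|\big\|_{L^p}\le C\big\|\sup_t|A_t|\big\|_{L^{2p}} .
\]
Proposition \ref{fluc} with $\gamma=\beta$ bounds the right side by $C\eps^{((\alpha+\beta)\wedge1)/2}$. \qed

\section{Weak convergence with order $(\alpha+\beta)/2$}

The second assertion of Theorem \ref{weak} follows from \eqref{wk} with $g=\sL_1\varphi$, by It\^o's formula. It is enough to prove \eqref{wk} for $t=T$ and $\|g\|_{\beta,m}=1$. Write $\bar\cI(k)=\mE\int_0^Tk(t,\bar Y_t)\dif t$. For a function $u(t,y)$, the function
\begin{equation}\label{f}
f=g-\bar g+(F-\bar F)\cdot\nabla u+(H-\bar H):\nabla^2u
\end{equation}
is centered. If $u$ solves \eqref{pde} with $\varrho=0$ and $k=\bar g$, then It\^o's formula gives $u(0,y_0)=\bar\cI(\bar g)$ and
\begin{equation}\label{err}
\cI(g)-\bar\cI(\bar g)=\cI(f).
\end{equation}

\subsection{Proof of Theorem \ref{weak} for $\beta<1$}
If $0<\beta<1$, then \eqref{sch} gives $\|f\|_{\beta,m}\le C$. The result follows from \eqref{err} and Proposition \ref{fluc}.

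If $\beta=0$, we let $u$ solve instead
\[
\p_tu+\bar H:\nabla^2u+(S_J\bar F)\cdot\nabla u=-S_J\bar g,\qquad u(T)=0 .
\]
Put $\gamma=\alpha/2$. By \eqref{lp}, $\|\nabla^2u\|_{\tilde L^q}+\|\nabla u\|_{\gamma,0}\le C$. Moving the drift term to the right side and applying \eqref{sch}, we get $\|\nabla^2u\|_{\gamma,0}\le C2^{J\gamma}$. With $f$ as in \eqref{f}, It\^o's formula gives
\[
\cI(g)-u(0,y_0)=\cI(f)+\cI(e),\qquad\bar\cI(\bar g)-u(0,y_0)=\bar\cI(e),
\]
where
\[
e=(1-S_J)(\bar g+\bar F\cdot\nabla u)+\big(S_J(\bar F\cdot\nabla u)-(S_J\bar F)\cdot\nabla u\big).
\]
Apply Proposition \ref{fluc} with exponent $\gamma$ to the last term of \eqref{f}, and with exponent $0$ to the other terms. This gives $|\cI(f)|\le C\eps^{\alpha/2}$.

The first term of $e$ contributes $O(\eps^{\alpha/2})$ to $\cI(e)$ by \eqref{high}. The second has $\tilde L^q$-norm at most $C2^{-J}\|\nabla^2u\|_{\tilde L^q}$, so it contributes $O(\eps^{1/2})$ by \eqref{kry}. The same bounds hold for $\bar\cI(e)$, because $\bar Y$ has the law of the slow component of \eqref{sde} with $F,G$ replaced by $\bar F,\bar G$. \qed

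\subsection{Proof of Theorem \ref{weak} for $\alpha=\beta=1$}
The last sum in the proof of Proposition \ref{fluc} would now lose a factor $\log(1/\eps)$. To avoid this, we transfer that term to the averaged process by the case $\beta=1/2$, and there we integrate by parts. Let $u$ and $f$ be as in \eqref{err}.

\smallskip
\noindent{\bf Step 1} (Regularity of $u$). By \eqref{sch}, $\nabla u$ and $\nabla^2u$ are bounded. Taking difference quotients in \eqref{pde} and using \eqref{lp}, we see that $\p_iu$ solves
\begin{equation}\label{diff}
(\p_t+\bar\sL)\p_iu=-\p_i\bar g-(\p_i\bar\sL)u,
\end{equation}
where $\p_i\bar\sL=\p_i\bar H:\nabla^2+\p_i\bar F\cdot\nabla$. The right side is bounded, so $\|\nabla^3u\|_{\tilde L^q}\le C$. Next,
\[
(\p_t+\bar\sL)\Delta_ju=-\Delta_j\bar g+(\bar\sL\Delta_j-\Delta_j\bar\sL)u .
\]
Since $\bar g,\bar F,\bar H$ are Lipschitz in $y$, this right side is $O(2^{-j})$ and has a bounded Lipschitz constant. Its $C^{1/2}$-norm is therefore $O(2^{-j/2})$. By \eqref{sch} and Bernstein's inequality, $\|\Delta_j\nabla^2u\|_\infty\le C2^{-j}$. Thus the vector $\psi=(1,\nabla u,\nabla^2u)$ satisfies
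\begin{equation}\label{psi}
\|\psi\|_\infty+\sup_j2^j\|\Delta_j\psi\|_\infty+\|\nabla\psi\|_{\tilde L^q}\le C .
\end{equation}

\noindent{\bf Step 2} (Regularity of the corrector). We have $f=\sum_\nu f_\nu\psi_\nu$, where the $f_\nu$ are centered and $\|f_\nu\|_{1,m}\le C$. For $\omega\in L^\infty(0,T)$ let $A_\nu(y)\omega=\cR^y[f_\nu(\cdot,\cdot,y)\omega]$. By Theorem \ref{poisson}(iii), the operators $A_\nu(y)$, with values measured in $\nn\cdot_{m'}$, are bounded and Lipschitz in $y$. The corrector of $f$ is $\Psi(\cdot,\cdot,y)=\sum_\nu A_\nu(y)\psi_\nu(\cdot,y)$. If $K^j$ denotes the kernel of $\Delta_j$, then
\[
\Delta_j\Psi(\cdot,\cdot,y)=\sum_\nu\Big(A_\nu(y)\Delta_j\psi_\nu(\cdot,y)+\int K^j(y-z)\big(A_\nu(z)-A_\nu(y)\big)\psi_\nu(\cdot,z)\dif z\Big).
\]
By \eqref{psi}, $\nn{\Delta_j\Psi}_{m'}\le C2^{-j}$. In the same way $[\Delta_jf]_m\le C2^{-j}$. So \eqref{bes} holds with $\gamma=1$. Lemma \ref{dec} and \eqref{ito} give
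\begin{equation}\label{red}
\cI(f)=\eps\,\cI(g_J)+O(\eps),\qquad g_J:=\sL_1S_J\Psi .
\end{equation}

By \eqref{erg}, $|A_\nu(y)\omega(t,x)|\le C\br x^{m'}\int_0^\infty(1+r)^{-2}|\omega(t+\eps r)|\dif r$. Hence $\Psi$ is weakly differentiable in $y$, with $|\nabla_y\Psi|\le C\br x^{m'}k_0$, where
\[
k_0(t,y)=1+\int_0^\infty(1+r)^{-2}|\nabla\psi(t+\eps r,y)|\dif r .
\]
Let $k_J$ be the convolution of $k_0$ with the absolute value of the kernel of $S_J$. By \eqref{psi} and Minkowski's inequality,
\begin{equation}\label{kj}
|\nabla_yS_J\Psi(t,x,y)|\le C\br x^{m'}k_J(t,y),\qquad\|k_J\|_{\tilde L^q}\le C .
\end{equation}

\noindent{\bf Step 3} (Transfer to the averaged process). The bound on $\Delta_j\Psi$ gives $\|g_J\|_{m'}\le C2^J$ and $\|g_J\|_{1,m'}\le C4^J$. Hence $\|g_J\|_{1/2,m'}\le C2^{3J/2}$. The case $\alpha=1$, $\beta=1/2$ of \eqref{wk} has already been proved, and it yields
\[
|\cI(g_J)-\bar\cI(\bar g_J)|\le C\eps^{3/4}2^{3J/2}\le C .
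\]
In view of \eqref{err} and \eqref{red}, it remains to show that $|\bar\cI(\bar g_J)|\le C$.

\smallskip
\noindent{\bf Step 4} (Integration by parts). Let $h(t,y)=\mu^y\big((H\nabla_yS_J\Psi)(t,\cdot,y)\big)$. This vector field is bounded and Lipschitz in $y$. In $\operatorname{div}h$, the derivative falls on $\nabla_yS_J\Psi$, on $H$, or on $\mu^y$. By Theorem \ref{poisson}(ii) and \eqref{kj}, the last two contributions are $O(k_J)$. Therefore
\[
|h|+|\bar g_J-\operatorname{div}h|\le Ck_J\quad\text{a.e.}
\]
By \eqref{kry}, $|\bar\cI(\bar g_J-\operatorname{div}h)|\le C$. Let $U=(U_i)$ solve $(\p_t+\bar\sL)U=-h$ with $U(T)=0$. As in \eqref{diff}, $\operatorname{div}U\in W^{1,2}_{q,loc}$ and
\[
(\p_t+\bar\sL)\operatorname{div}U=-\operatorname{div}h-\sum_i(\p_i\bar\sL)U_i .
\]
It\^o's formula gives
\[
\bar\cI(\operatorname{div}h)=\operatorname{div}U(0,y_0)-\sum_i\bar\cI\big((\p_i\bar\sL)U_i\big).
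\]
By \eqref{kry} and \eqref{lp}, this is bounded by $C\|h\|_{\tilde L^q}\le C$. \qed

\section{Optimality of the rates}

Let $D$ be a subset of $\{1,2,4,\dots\}$, finite if $\beta=0$. For a small $\eta>0$ define
\begin{gather*}
h(y)=\eta\sum_{\lambda\in D}\lambda^{-\alpha}\cos(\lambda y_1),\qquad k(y)=\sum_{\lambda\in D}\lambda^{-\beta}\cos(\lambda y_1),\\
b(x,y)=-\frac x{\br x}+h(y),\qquad F(x,y)=\big(0,\;k(y)b(x,y)\big).
\end{gather*}
We take $\eta$ so small that $|h|\le1/2$. Then {\bf (H$b$)} holds, uniformly in $D$ and $\eta$. Since $b=\sL_0\phi$ for $\phi(x)=x$, we have $\bar F=0$. Consequently
\[
Y^\eps_T-\bar Y_T=(0,A),\qquad A=\int_0^T(kb)(X^\eps_t,Y^\eps_t)\dif t,\qquad\mE A=\cI(kb).
\]

\begin{lemma}\label{res}
If $\eta$ is small enough, depending only on $\alpha$ and $T$, then for all small $\eps$ and all $\lambda\in D$,
\[
\cI\big(\cos(\lambda y_1)\,b\big)\ge c\,\eta\lambda^{-\alpha}(1\wedge\eps\lambda^2)-C\eps ,
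\]
with $c$ and $C$ independent of $D$ and $\lambda$.
\end{lemma}

\begin{proof}
All constants below are independent of $\eta$ and $D$. Write $\sL_0=\cL+h\p_x$, where $\cL=\p_x^2-\frac x{\br x}\p_x$ is self-adjoint in $L^2(\mu)$ for the probability measure $\mu\propto e^{-\br x}\dif x$. Let $u\in C^2(\mR)$ have polynomial growth. Integrating $(e^{-\br x}u')'=e^{-\br x}\cL u$ from $x$ to $\pm\infty$ gives $\|u'\|_1\le C\|\cL u\|_1$. Here $\|\cdot\|_1$ is the supremum norm with weight $\br x^{-1}$. Together with \eqref{m1}, this shows that the resolvent $U_z=(z-\cL)^{-1}$ satisfies, for continuous $g=g(x)$ and $z>0$,
\begin{equation}\label{Uz}
z\|U_zg\|_1+\|(U_zg)'\|_1\le C\|g\|_1 .
\end{equation}
Similarly, apply \eqref{ito} to the solution of $\cL u=\mu(g)-g$, $u(0)=0$, of polynomial growth. This gives
\begin{equation}\label{zero}
|\cI(g)-T\mu(g)|\le C(\eta+\eps)\|g\|_1 .
\end{equation}

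\noindent{\bf Step 1} (Non-zero frequencies). Let $n\ge1$ be an integer and $z=\eps n^2$. Then
\[
\eps\sL^\eps\big(\cos(ny_1)U_zg\big)=\cos(ny_1)\big(h\,(U_zg)'-g\big).
\]
By \eqref{ito} and \eqref{Uz},
\[
\cI(\cos(ny_1)g)=\cI\big(h\cos(ny_1)(U_zg)'\big)+O(n^{-2}\|g\|_1).
\]
Let $\omega(N)=\sup\{|\cI(\cos(ny_1)g)|:n\ge N,\ \|g\|_1\le1\}$, which is bounded for $N\ge0$. Expand $h\cos(ny_1)$ in cosines. The terms with $\lambda\le n/2$ have frequency at least $n/2$. The coefficients of the other terms add up to at most $C\eta n^{-\alpha}$. Hence, for $N\ge1$,
\[
\omega(N)\le C\eta\,\omega(N/2)+C\eta N^{-\alpha}+CN^{-2}.
\]
If $C\eta\le1/4$, iteration gives $\omega(N)\le CN^{-\alpha}$. Inserting this bound once more, we get
\begin{equation}\label{om}
\omega(N)\le C(\eta N^{-\alpha}+N^{-2}),\qquad N\ge1/2 .
\end{equation}

\noindent{\bf Step 2} (Resonance). Let $z=\eps\lambda^2$ and $w=zU_z\phi=\phi+U_z\cL\phi$. By \eqref{Uz}, $\|w\|_1\le C$ and $\|w'\|_1\le C(1\wedge z)$. Let $\nu$ be the spectral measure of $\phi$ for $-\cL$. It is not concentrated at $0$, so
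\[
\mu(w')=\mu(\phi'w')=\int_0^\infty\frac{zs}{z+s}\,\nu(\dif s)\ge(1\wedge z)\int_0^\infty\frac s{1+s}\,\nu(\dif s)\ge c\,(1\wedge z).
\]
A direct computation gives $\eps\sL^\eps\big(\cos(\lambda y_1)(\phi-w)\big)=\cos(\lambda y_1)(b-hw')$. Hence
\[
\cI(\cos(\lambda y_1)b)=\cI(h\cos(\lambda y_1)w')+O(\eps).
\]
The function $h\cos(\lambda y_1)$ equals $\frac\eta2\lambda^{-\alpha}$ plus cosines of frequency at least $\lambda/2$, whose coefficients add up to at most $C\eta$. By \eqref{zero} and \eqref{om},
\[
\cI(h\cos(\lambda y_1)w')\ge(1\wedge z)\Big(\eta\lambda^{-\alpha}(c-C\eta-C\eps)-C\lambda^{-2}\Big).
\]
Since $(1\wedge z)\lambda^{-2}\le\eps$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\eta$ as in Lemma \ref{res}. Summing over $\lambda$ gives
\begin{equation}\label{sum}
\mE A\ge c\sum_{\lambda\in D}\lambda^{-\alpha-\beta}(1\wedge\eps\lambda^2)-C\eps\sum_{\lambda\in D}\lambda^{-\beta}.
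\end{equation}

For (i), take $D=\{1,2,4,\dots\}$. The lacunary series $h$ and $k$ are then $\alpha$-H\"older and $\beta$-H\"older respectively. Keeping only $\lambda=2^J$ in the first sum, we get $\mE A\ge c\eps^{(\alpha+\beta)/2}-C\eps$.

For (ii), take $D=\{2^J\}$. Then $\|h\|_{\alpha,0}+\|k\|_{\beta,0}\le C$ and $\mE A\ge c\eps^{(\alpha+\beta)/2}-C\eps^{1+\beta/2}$.

In both cases this proves \eqref{low} for $\varphi(y)=y_2$. The variable $A$ is a functional of $W^1$ and of the first coordinate of $W^2$. It is therefore independent of the second coordinate of $\bar Y_T$, which is $N(0,2T)$. For $\varphi(y)=\sin y_2$, the left side of \eqref{low} thus equals
\[
e^{-T}\mE\sin A=e^{-T}\mE A+O(\mE|A|^3).
\]
By Theorem \ref{strong}, $\mE|A|^3=o(\eps^{(\alpha+\beta)/2})$.

For (iii), keep $b$ as in (i) and take $F=(0,\cL\br x)$. This is a bounded smooth function of $x$ alone. We have
\[
\cL\br x+h^2=\sL_0\br x+hb ,
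\]
and the right side is centered. So $\bar F=(0,-h^2)$, and the left side of \eqref{low} for $\varphi(y)=y_2$ is $\cI(\sL_0\br x)+\cI(hb)$. The first term is $O(\eps)$ by \eqref{ito}. The second is $\eta\,\cI(kb)$ with $\beta=\alpha$, which is at least $c\eps^\alpha$ by (i).

For (iv), take $h=0$ and $k=1$. Then $A=\eps X^\eps_T-\sqrt{2\eps}\,W^1_T$, and \eqref{m1} gives $\mE|A|\ge c\eps^{1/2}$.
\end{proof}

\begin{remark}\label{zyg}
Take $\alpha=\beta=1$ and $D=\{1,2,4,\dots\}$. Then $h$ and $k$ belong to the Zygmund class but are not Lipschitz. The proof of \eqref{sum} is unchanged, and it gives $\mE A\ge c\,\eps\log(1/\eps)$ for small $\eps$.
\end{remark}

\end{document}
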